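\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}
\title[Deformations of fiber products]{A short proof of the deformation theorem for fiber products of rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification: 14J32, 14J27, 32G05.}

\begin{abstract}
G.~Kapustka and M.~Kapustka showed that, up to birational equivalence, a Calabi--Yau resolution of a fiber product of two rational elliptic surfaces with section stays such a product under generic deformation. We give a short proof by classical methods. We first deform the map from the threefold to the product of the two surfaces. The image is an irreducible anticanonical divisor, so its equation is a tensor of rank two, and this is the equation of a fiber product. The proof applies to every small deformation, gives a birational morphism, and does not need projectivity.
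\end{abstract}
\maketitle

\section*{Introduction}

Schoen \cite{Schoen} obtained a large class of Calabi--Yau threefolds by resolving fiber products $S_1\times_{\PP^1}S_2$ of rational elliptic surfaces with section. Further types of singular fibers were treated by G.~Kapustka and M.~Kapustka \cite{KK}, and recently by Burek and Cynk \cite{BC}. The main theorem of \cite{KK} (Theorem 1.4 there) says that, whatever the singular fibers are, a generic deformation of such a threefold is birational to a fiber product of the same kind.

Our aim is to give a simpler proof of this theorem.

The proof in \cite{KK} starts from Wilson's results on K\"ahler cones and elliptic fibrations (see \cite{W1,W2}). It finds a product of two elliptic curves in the deformed threefold, moves it in an abelian fibration, and shows that the splitting survives on the other fibers. For projective Calabi--Yau manifolds with $H^2(\OO)=0$, the persistence of fibrations is now known in general. Koll\'ar \cite{Kollar} proved it for elliptic fibrations. Bakker, DeVleming, Filipazzi, Laza, Li, Svaldi, Wang and Zhao \cite{Betal} proved it for all fibrations, using $T^1$-lifting and the global invariant cycle theorem.

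We need none of these results, and we never deform an abelian surface. In Section~1 we recall from \cite{Schoen} that the fiber product is an anticanonical divisor in $S_1\times S_2$. In Section~2 we extend the map to $S_1\times S_2$ to any deformation of the threefold, letting the two surfaces vary with no regard to their fibrations. This step is an instance of Horikawa's costability theorem \cite{Horikawa}, on which Koll\'ar also draws; we prove it directly by the standard device of deforming a graph. The fibrations then come back by linear algebra: the product of the deformed surfaces can contain an irreducible anticanonical divisor only if both surfaces have an anticanonical pencil. This observation is the source of the simplification, and we know of no earlier use of it for this problem.

\section{The fiber product as an anticanonical divisor}

We work over $\mathbb{C}$. Elliptic surfaces are relatively minimal. If $\pi\colon S\to\PP^1$ is a rational elliptic surface with a section $\sigma$, the canonical bundle formula reads $\omega_S^{-1}=\pi^*\OO(1)$. Hence
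\[
h^0(S,-K_S)=2,\qquad -K_S\cdot\sigma=1,\qquad \sigma^2=-1,
\]
and $\pi$ is the map given by $|-K_S|$.

A \emph{resolution} is a bimeromorphic morphism from a compact complex manifold $X$. It need not be small or projective. Of the Calabi--Yau condition we use only $\omega_X\simeq\OO_X$. A \emph{deformation} of $X$ is a smooth proper map $\mathcal{X}\to T$ to a pointed complex space, with fibers $X_t$ and $X_0=X$. Tangent bundles are denoted by $\Theta$.

Besides textbook material (semicontinuity, Grauert's base change theorem, and basic surface theory; see \cite{BHPV}), we use three classical theorems.

\begin{itemize}
\item[(A)] (Kodaira \cite{Kodaira}.) Let $\mathcal{M}\to T$ be a holomorphic submersion of complex manifolds, not necessarily proper. Let $V\subset M_0$ be a compact submanifold with $H^1(V,N_{V|M_0})=0$. Then, after shrinking $T$ around $0$, there is a submanifold of $\mathcal{M}$, smooth and proper over $T$, whose fiber over $0$ is $V$.
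\item[(B)] (Kodaira--Nirenberg--Spencer \cite{KNS}.) A compact complex manifold $S$ with $H^2(S,\Theta_S)=0$ has a deformation over a polydisc whose Kodaira--Spencer map at $0$ is an isomorphism onto $H^1(S,\Theta_S)$.
\item[(C)] (Grauert--Riemenschneider \cite{GR}; see also \cite[4.3.9, 9.3.48]{Laz}.) Let $\rho\colon X\to Y$ be a resolution of a prime divisor $Y$ in a projective manifold. Then $R^k\rho_*\omega_X=0$ for $k>0$, and $\rho_*\omega_X$ is a subsheaf of the dualizing sheaf $\omega_Y$.
\end{itemize}
Statement (C) is often given for projective $X$. In general, take a modification $\mu\colon X'\to X$ with $X'$ projective and use $R\mu_*\omega_{X'}=\omega_X$.

Now fix two rational elliptic surfaces $\pi_i\colon S_i\to\PP^1$ with sections $\sigma_i$, and put
\[
Y=S_1\times_{\PP^1}S_2\ \subset\ W=S_1\times S_2 .
\]
The scheme $Y$ is integral, since it is flat over $\PP^1$ with integral generic fiber. It is the pullback of the diagonal, a divisor of type $(1,1)$ on $\PP^1\times\PP^1$. Therefore
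\begin{equation}\label{anti}
\OO_W(-Y)\simeq\omega_W\qquad\text{and}\qquad\omega_Y\simeq\OO_Y .
\end{equation}
The following well-known fact is all we need about the singularities of $Y$.

\begin{prop}\label{rational}
If $\rho\colon X\to Y$ is a resolution with $\omega_X\simeq\OO_X$, then $\rho_*\OO_X\simeq\OO_Y$ and $R^k\rho_*\OO_X=0$ for $k>0$.
\end{prop}

\begin{proof}
By (C) and \eqref{anti}, the higher direct images vanish and $\rho_*\OO_X$ is isomorphic to an ideal sheaf in $\OO_Y$. This ideal has a nonzero global section. As $Y$ is integral and projective, that section is a constant, so the ideal is $\OO_Y$.
\end{proof}

\section{Deformations of resolved fiber products}

We prove \cite[Theorem 1.4]{KK} in the following slightly stronger form. There is no assumption on the singular fibers.

\begin{thm}\label{main}
Let $X$ be a Calabi--Yau resolution of the fiber product of two rational elliptic surfaces $S_1,S_2$ with section, and let $\mathcal{X}\to T$ be a deformation of $X$. Then for every $t$ near $0$ there are rational elliptic surfaces $S_{1,t},S_{2,t}$ with section and a birational morphism
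\[
X_t\longrightarrow S_{1,t}\times_{\PP^1}S_{2,t}.
\]
\end{thm}

We may assume that $T$ is a polydisc, which we shrink freely. Indeed, a desingularization of $T_{\mathrm{red}}$ is proper and surjective, so it suffices to prove the theorem near each of its points over $0$.

Let $f\colon X\to W$ be the resolution followed by the inclusion $Y\subset W$. We need two lemmas. The first one extends $f$, and says nothing about fibrations.

\begin{lem}\label{map}
After shrinking $T$, there are deformations $(S_{1,t})_{t\in T}$ and $(S_{2,t})_{t\in T}$ of the surfaces $S_1$ and $S_2$, and a holomorphic family of maps $f_t\colon X_t\to S_{1,t}\times S_{2,t}$ with $f_0=f$.
\end{lem}

\begin{proof}
Since $-K_{S_i}$ is effective,
\[
H^2(\Theta_{S_i})^*=H^0(\Omega^1_{S_i}\otimes\omega_{S_i})\subset H^0(\Omega^1_{S_i})=0.
\]
So (B) applies to $S_1$ and $S_2$. Let $\mathcal{W}\to B$ be the product of the two resulting families, and let $n=\dim B$. By the K\"unneth formula $H^1(\Theta_W)=H^1(\Theta_{S_1})\oplus H^1(\Theta_{S_2})$, so the Kodaira--Spencer map of $\mathcal{W}\to B$ at $0$ is an isomorphism.

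Put $E=\Theta_{\mathcal{W}}|_W$. The first connecting map of the sequence
\[
0\longrightarrow\Theta_W\longrightarrow E\longrightarrow\OO_W^{\oplus n}\longrightarrow0
\]
is the Kodaira--Spencer map, and $H^1(\OO_W)=0$. Hence $H^1(W,E)=0$. Tensoring the sequence with $\omega_W$ gives
\[
0\longrightarrow\Omega^3_W\longrightarrow E\otimes\omega_W\longrightarrow(\Omega^4_W)^{\oplus n}\longrightarrow0 .
\]
A product of rational surfaces has $h^{p,q}=0$ for $p\neq q$, so $H^2(W,E\otimes\omega_W)=0$. By \eqref{anti} we also have the exact sequence
\[
0\longrightarrow E\otimes\omega_W\longrightarrow E\longrightarrow E|_Y\longrightarrow0 .
\]
Together with Proposition \ref{rational} and the projection formula, it yields
\[
H^1(X,f^*E)\simeq H^1(Y,E|_Y)=0 .
\]

Now $f^*E$ is the normal bundle of the graph of $f$ in $X\times\mathcal{W}$. By (A), applied to $\mathcal{X}\times\mathcal{W}\to T$, the graph extends to a submanifold $\Gamma\subset\mathcal{X}\times\mathcal{W}$, smooth and proper over $T$. The projection $\Gamma\to\mathcal{X}$ is an isomorphism over $0$, hence over a neighborhood of $0$. So $\Gamma$ is the graph of a holomorphic map $\mathcal{X}\to\mathcal{W}$ extending $f$. Each $X_t$ is compact and connected and $B$ is a polydisc, so the composite $\mathcal{X}\to B$ factors through a holomorphic map $T\to B$. Pulling back the two families of surfaces along this map proves the lemma.
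\end{proof}

\begin{lem}\label{pencil}
Let $(S_t)_{t\in T}$ be a deformation, over a polydisc, of a rational elliptic surface $S_0$ with a section $\sigma$. Suppose that $h^0(S_t,-K_{S_t})=2$ for all $t$. Then for $t$ near $0$ the pencil $|-K_{S_t}|$ has no base points and makes $S_t$ a rational elliptic surface with section.
\end{lem}

\begin{proof}
By Grauert's theorem a basis of $H^0(-K_{S_0})$ extends to the family. For small $t$ the two sections still have no common zero, so they define maps $\varphi_t\colon S_t\to\PP^1$ with $\varphi_t^*\OO(1)=\omega_{S_t}^{-1}$. The fibers over a fixed regular value of $\varphi_0$ form a smooth family, so $\varphi_t$ is an elliptic fibration. It is relatively minimal because $\omega_{S_t}$ is trivial on its fibers.

The normal bundle of $\sigma$ is $\OO_{\PP^1}(-1)$, so by (A) the curve $\sigma$ deforms to a curve $\sigma_t\subset S_t$. It is a section because $-K_{S_t}\cdot\sigma_t=1$. The surface $S_t$ is projective, since $(\sigma_t-K_{S_t})^2=1>0$. Finally, $h^1(\OO_{S_t})=h^0(2K_{S_t})=0$ by semicontinuity, so $S_t$ is rational by Castelnuovo's criterion.
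\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the maps $f_t\colon X_t\to W_t=S_{1,t}\times S_{2,t}$ of Lemma \ref{map}, and put $V_{i,t}=H^0(S_{i,t},-K_{S_{i,t}})$. By semicontinuity we may assume that, for all $t$,
\begin{equation}\label{semi}
H^1(W_t,\OO_{W_t})=0,\qquad \dim V_{1,t}\le2,\qquad \dim V_{2,t}\le 2 .
\end{equation}

We first determine the class of the image $Y_t=f_t(X_t)$, which is an irreducible analytic subset of $W_t$. By \eqref{anti}, the homology class $f_{t*}[X_t]$ is Poincar\'e dual to $c_1(W_t)$ for $t=0$. The families are differentiably trivial, so this holds for every $t$. The class is nonzero and indivisible, because $c_1(W)$ has degree $1$ on the curve $\sigma_1\times\{\mathrm{point}\}$. Hence $Y_t$ is a prime divisor and $X_t\to Y_t$ has degree one. Since $H^1(\OO_{W_t})=0$, a line bundle on $W_t$ is determined by its first Chern class. Thus $Y_t$ is the divisor of a nonzero section
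\[
s\in H^0(W_t,-K_{W_t})=V_{1,t}\otimes V_{2,t}.
\]

The tensor $s$ cannot have rank one. Indeed, $s=a\otimes b$ would give
\[
Y_t=\operatorname{div}(a)\times S_{2,t}+S_{1,t}\times\operatorname{div}(b),
\]
and both summands are nonzero because $c_1(S_{i,t})\neq0$. This is impossible for a prime divisor. So, by \eqref{semi}, both spaces $V_{i,t}$ have dimension two, and in suitable bases $a_0,a_1$ and $b_0,b_1$ we have
\[
s=a_0\otimes b_1-a_1\otimes b_0 .
\]
As this holds for all $t$, Lemma \ref{pencil} applies to both families of surfaces. For $t$ near $0$, the maps $(a_0:a_1)$ and $(b_0:b_1)$ therefore make $S_{1,t}$ and $S_{2,t}$ rational elliptic surfaces with section. The equation $s=0$ defines their fiber product, so $Y_t=S_{1,t}\times_{\PP^1}S_{2,t}$, and $f_t$ is the required birational morphism.
\end{proof}

\begin{rem}
A general deformation of the surface $S_i$ is the blow-up of $\PP^2$ in nine general points, and it has only one anticanonical curve. The rank argument is what shows that such surfaces do not arise in Lemma \ref{map}.
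\end{rem}

\begin{rem}
Applied to the Kuranishi family, Theorem \ref{main} gives the statement of \cite{KK}. It also covers the algebraic meaning of ``generic''. Suppose that $X$ is a fiber of a smooth projective family over an irreducible variety $T$. The fiber products form a bounded family, since rational elliptic surfaces with section come from pencils of plane cubics. Morphisms from the $X_t$ to them are parametrized by countably many schemes of finite type, on which birationality is a constructible condition. So the set of $t\in T$ satisfying the conclusion of the theorem is a countable union of constructible sets. It contains a nonempty open set in the classical topology. By Baire's theorem one of the constructible sets is Zariski dense, and hence contains a dense Zariski open subset of $T$.
\end{rem}

\end{document}
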